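\documentclass{article}
\usepackage{amsmath,amssymb,enumerate}
\def\RR{{\mathbb R}}
\def\SS{{\mathbb S}}
\def\cF{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\tr{{\rm tr}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\def\bproof{\noindent{\bf Proof.\;}}
\def\eproof{\hfill$\square$\medskip}

\begin{document}
\title{Optimal boundary regularity for a fully nonlinear Yamabe problem with mean curvature of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\ge3$, be a compact connected Riemannian manifold with boundary. The Yamabe problem on $M$ seeks a conformal metric whose scalar curvature and boundary mean curvature are constant; see Escobar \cite{E} and Han and Li \cite{HL}. Following the work of Viaclovsky \cite{V} and of Chang, Gursky and Yang \cite{CGY} on closed manifolds, Li and Li \cite{LL} proposed a fully nonlinear version, which is the subject of this paper.

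Let $\sigma_k$ be the $k$-th elementary symmetric function and $\Gamma_k=\{\sigma_1>0,\ldots,\sigma_k>0\}\subset\RR^n$. We consider pairs $(f,\Gamma)$ such that
\begin{align}
&\Gamma\text{ is an open convex symmetric cone and }\Gamma_n\subset\Gamma\subset\Gamma_1,\label{c1}\\
&f\in C^\infty(\Gamma)\cap C^0(\bar\Gamma)\text{ is symmetric, concave and homogeneous of degree one},\label{c2}\\
&f>0\text{ and }f_i:=\partial f/\partial\lambda_i>0\text{ in }\Gamma,\qquad f=0\text{ on }\partial\Gamma,\label{c3}\\
&(1,0,\ldots,0)\in\partial\Gamma.\label{c4}
\end{align}
The model case is $(\sigma_k^{1/k},\Gamma_k)$ with $2\le k\le n$. When \eqref{c4} fails, the equations below are uniformly elliptic and are covered by the classical theory \cite{LT}.

Denote by $A_g$ the Schouten tensor, by $N$ the inner unit normal, and by $h_g$ the average of the principal curvatures of $\partial M$, which is positive for a Euclidean ball. For $\tilde g=w^{-2}g$,
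\[
A_{\tilde g}=w^{-1}\nabla^2w-\tfrac12w^{-2}|\nabla w|^2g+A_g,\qquad h_{\tilde g}=Nw+h_gw .
\]
Given real numbers $c_1,\ldots,c_m$, one for each component $\Sigma_j$ of $\partial M$, the problem is to find $w>0$ such that
\begin{equation}\label{Main}
\left\{\begin{array}{l}
f(\lambda(A_{\tilde g}))=1\text{ and }\lambda(A_{\tilde g})\in\Gamma\text{ in }M,\\
h_{\tilde g}=c_j\text{ on }\Sigma_j .
\end{array}\right.
\end{equation}
Here $\lambda(A_{\tilde g})$ are the eigenvalues with respect to $\tilde g$. As in \cite{LN}, $(M,g)$ is said to be of $\Gamma$-positive type if some conformal metric has $\lambda(A)\in\Gamma$ in $M$ and $h\ge0$ on $\partial M$.

Gradient estimates for \eqref{Main} hold whatever the signs of the $c_j$ (Li \cite{Li}). Second derivative estimates up to an umbilic boundary were obtained for $c_j\ge0$ by Jin, Li and Li \cite{JLL} and by Chen \cite{Chen}. Jiang and Trudinger \cite{JT1} replaced umbilicity by a uniform convexity condition. On locally conformally flat manifolds with umbilic boundary, Li and Nguyen \cite{LN} proved the $C^0$ estimate for all $c_j$, and deduced existence for $c_j\ge0$. They also found that $C^2$ estimates fail when $c_j<0$; see also \cite{LN2}, and \cite{DLN} for a similar phenomenon in the Dirichlet problem. They asked whether the sign condition can be removed from the existence theorem \cite[Question 1]{LN}, and whether a $C^{1,\alpha}$ estimate survives \cite[Question 3]{LN}.

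To our knowledge, no modulus of continuity for the gradient up to the boundary has been published in this situation. The closest work is \cite{JT3}, where Lipschitz viscosity solutions of related problems are constructed in general domains and shown to be smooth near the uniformly convex part of the boundary.

We prove the $C^{1,\alpha}$ estimate with no condition on the shape of the boundary or on the sign of the data, and we find the optimal exponent. We then show that, in the setting of \cite{LN}, problem \eqref{Main} has a $C^1$ solution for all real $c_j$, provided that the boundary condition is read in the viscosity sense.

The estimate holds for the more general problem
\begin{equation}\label{Gen}
\left\{\begin{array}{l}
f(\lambda(A[w]))=\psi(x,w)\text{ and }\lambda(A[w])\in\Gamma\text{ in }\cO,\\
Nw=\eta(x,w)\text{ on }\cO\cap\partial M,
\end{array}\right.
\end{equation}
where $\cO$ is open in $M$, $A[w]=\nabla^2w-E(x,w,\nabla w)$, and eigenvalues are taken with respect to $g$. The symmetric tensor $E(x,z,p)$ is assumed to be strictly regular in the sense of \cite{MTW,JT1}:
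\[
E_{ij,p_kp_l}\,\xi^i\xi^j\zeta_k\zeta_l>0\quad\text{for all non-zero }\xi\perp\zeta .
\]
Problem \eqref{Main} corresponds to $E=\frac{|p|^2}{2z}g-zA_g$ and $\psi=1/z$. The equation in \cite[Question 3]{LN} corresponds to $E=-b\frac{|p|^2}{z}I$, which is strictly regular exactly when $b<0$.

We need one more condition on $f$: for every $K\ge1$ there are $\kappa\in(0,1]$ and $C>0$ such that, for $\lambda\in\Gamma$,
\begin{equation}\label{c5}
\lambda_1^{1+\kappa}f_1(\lambda)\le C\sum_if_i(\lambda)\quad\text{if }\lambda_1\ge1,\ \ K^{-1}\le f(\lambda)\le K,\ \ \max_{i\ge2}|\lambda_i|\le K .
\end{equation}
This is automatic when $f$ is semialgebraic (Appendix \ref{App}). In particular it holds for $\sigma_k^{1/k}$ and for the quotients $(\sigma_k/\sigma_l)^{1/(k-l)}$.

\begin{theorem}\label{T1}
Let $(M^n,g)$ be a smooth Riemannian manifold with boundary and $\cO_1\Subset\cO$ be open subsets of $M$. Let $(f,\Gamma)$ satisfy \eqref{c1}--\eqref{c4} and \eqref{c5}. Let $E$, $\psi>0$ and $\eta$ be smooth for $z$ in a compact interval $J$, with $E$ strictly regular. If $w\in C^4(\cO)$ solves \eqref{Gen}, takes values in $J$ and satisfies $|\nabla w|\le C_0$, then
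\[
\|w\|_{C^{1,\alpha}(\cO_1)}\le C,
\]
where $\alpha\in(0,1)$ and $C$ depend only on $C_0$ and the data above. For $(\sigma_k^{1/k},\Gamma_k)$ one can take $\alpha=\frac1k$ if $3\le k\le n$, and $\alpha=\frac13$ if $k=2$.
\end{theorem}

In the setting of \cite{LN} the exponent $\frac1k$ is also attained for $k=2$.

\begin{theorem}\label{T2}
Let $2\le k\le n$. Let $(M^n,g)$ be compact, locally conformally flat and of $\Gamma_k$-positive type, with umbilic boundary, and not conformally equivalent to $\SS^n_+$. For any $c_1,\ldots,c_m\in\RR$ there is $C$ such that every smooth solution of \eqref{Main} with $(f,\Gamma)=(\sigma_k^{1/k},\Gamma_k)$ satisfies
\[
\|\log w\|_{C^{1,1/k}(M)}\le C .
\]
\end{theorem}

In Section \ref{Ex} we show that the local estimate fails for every exponent larger than $\frac1k$. We also show that without \eqref{c5} it can fail for every $\alpha>0$.

Turning to existence, recall that for negative $c_j$ a thin annulus may carry no radial classical solution \cite[Theorem 5]{LN}. We therefore use the relaxed boundary condition of viscosity theory \cite{CIL}, which is (ii) below.

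\begin{theorem}\label{T3}
Let $(f,\Gamma)$ satisfy \eqref{c1}--\eqref{c4} and \eqref{c5}. Let $(M^n,g)$ be compact, locally conformally flat and of $\Gamma$-positive type, with umbilic boundary. For any $c_1,\ldots,c_m\in\RR$ there is a positive function
\[
w\in C^1(M)\cap C^\infty(M^\circ)\quad\text{with}\quad w|_{\partial M}\in C^{1,1}(\partial M)
\]
such that $\tilde g=w^{-2}g$ has the following properties.
\begin{enumerate}[(i)]
\item $f(\lambda(A_{\tilde g}))=1$ and $\lambda(A_{\tilde g})\in\Gamma$ in $M^\circ$.
\item $h_{\tilde g}\ge c_j$ on $\Sigma_j$. If a smooth $\phi$ touches $w$ from below at $x\in\Sigma_j$ and $h_{\phi^{-2}g}(x)>c_j$, then $\lambda(A_{\phi^{-2}g})(x)\notin\{\lambda\in\Gamma:f(\lambda)>1\}$.
\item If $c_j\ge0$, then $w$ is smooth up to $\Sigma_j$ and $h_{\tilde g}=c_j$ there. If $c_j<0$, then $h_{\tilde g}\le0$ on $\Sigma_j$.
\item If $(f,\Gamma)=(\sigma_k^{1/k},\Gamma_k)$, the restriction $A^T_{\tilde g}$ of $A_{\tilde g}$ to $T\partial M$ satisfies
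\[
\lambda(A^T_{\tilde g})\in\bar\Gamma_{k-1}\quad\text{and}\quad(h_{\tilde g}-c_j)\,\sigma_{k-1}(\lambda(A^T_{\tilde g}))=0\quad\text{a.e. on }\Sigma_j .
\]
\end{enumerate}
\end{theorem}

Note that $A^T_{\tilde g}$ involves only $\nabla w$ and the second derivatives of $w|_{\partial M}$, so it is defined almost everywhere. By (iv), negative mean curvature leads to a free boundary problem on $\partial M$. For instance, when $k=2$ and $c_j<0$, the Gauss equation turns (iii) and (iv) into
\[
h_{\tilde g}=\max\Big\{c_j,\ -\sqrt{\tfrac{R_\partial}{(n-1)(n-2)}}\Big\},
\]
where $R_\partial$ is the scalar curvature of the induced metric. The main point of Theorem \ref{T3} is the continuity of $\nabla w$ up to the boundary, including where $h_{\tilde g}>c_j$. It rests on a result which uses no boundary condition at all (Proposition \ref{C1}).

\begin{remark}
Theorem \ref{T1} does not address \cite[Question 3]{LN} for $b\ge0$ or for non-concave $f$. For $k=2$ and a general boundary, we only know that the best exponent lies in $[\frac13,\frac12]$. Theorem \ref{T3} does not assert that $h_{\tilde g}=c_j$ everywhere.
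\end{remark}

\begin{question}
Is the solution in Theorem \ref{T3} of class $C^{1,\alpha}(M)$?
\end{question}

The paper is arranged as follows. Section \ref{Tan} bounds the tangential second derivatives, and Section \ref{Hol} contains the proof of Theorem \ref{T1}. In Section \ref{Flat} we study a flat boundary and prove Theorem \ref{T2} and Proposition \ref{C1}. Theorem \ref{T3} is proved in Section \ref{Exist}. The examples are in Section \ref{Ex}, and condition \eqref{c5} is discussed in Appendix \ref{App}.

\section{Tangential second derivative estimates}\label{Tan}

In this section and the next, $w$ is as in Theorem \ref{T1}. The letter $C$ denotes large constants depending only on the data. We put $t={\rm dist}(\cdot,\partial M)$ and $N=\nabla t$ near $\partial M$.

Write $A=A[w]$ and $F(A)=f(\lambda(A))$, with $\lambda_1\ge\ldots\ge\lambda_n$, and set
\[
F^{ij}=\frac{\partial F}{\partial A_{ij}},\qquad\cF=\sum_iF^{ii},\qquad Lv=F^{ij}\nabla_{ij}v-F^{ij}E_{ij,p_l}\nabla_lv .
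\]
Concavity and homogeneity give $F^{ij}A_{ij}=\psi$ and $\cF\ge f(1,\ldots,1)>0$. We write $|FA|$ for the norm of the matrix product of $(F^{ij})$ and $A$.

We may assume that, along the solution,
\begin{equation}\label{conv}
E_{ij,p_kp_l}\,\xi^i\xi^j\zeta_k\zeta_l\ge C^{-1}|\xi|^2|\zeta|^2\quad\text{for all }\xi,\zeta .
\end{equation}
Indeed, $v=e^{\Lambda w}$ satisfies $\Lambda vA[w]=\nabla^2v-\Lambda v(E+\Lambda\,dw\otimes dw)$. Since $f$ is homogeneous, $v$ solves a problem of the same form. Up to a positive factor, the left side of \eqref{conv} is increased by $2\Lambda(\xi\cdot\zeta)^2$, so \eqref{conv} holds for large $\Lambda$.

\begin{lemma}\label{alg}
Suppose that, at some point, the restriction of $A$ to a hyperplane is at most $Vg$, where $V\ge1$. Then $|\lambda_i|\le CV$ for $i\ge2$, the restriction is at least $-CVg$, and $|FA|\le CV\cF$.
\end{lemma}

\bproof We first note that $\lambda_2+\ldots+\lambda_n\ge0$. Otherwise, averaging over permutations gives $(\lambda_1,-s,\ldots,-s)\in\Gamma$ with $s>0$. Then $(\lambda_1,0,\ldots,0)\in\Gamma$, contrary to \eqref{c4}. By interlacing, $\lambda_2\le V$. The first two assertions follow. The last one follows from $0<f_1\lambda_1=\psi-\sum_{i\ge2}f_i\lambda_i$. \eproof

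The next lemma is a Bernstein estimate of the kind used in \cite{JLL,JT1}. It is applied to the intrinsic Hessian of the level sets of $t$, so that no double normal derivative appears on the boundary.

\begin{lemma}\label{tan}
Near any point of $\cO\cap\partial M$ we have $|\nabla^2w(\xi,\xi)|\le C$ for all unit vectors $\xi\perp N$, and
\begin{equation}\label{one}
|\lambda_i|\le C\ \text{ for }i\ge2,\qquad|FA|\le C\cF .
\end{equation}
If $g$ is Euclidean, $\partial M$ is flat and \eqref{conv} holds, the upper bound for $\nabla^2w(\xi,\xi)$ does not require \eqref{c4}, and it depends on $(f,\Gamma)$ only through a lower bound for $\cF$.
\end{lemma}

\bproof For $\xi\perp N$ let $Q(\xi)=\nabla^2w(\xi,\xi)-(Nw)\nabla^2t(\xi,\xi)$. This is the Hessian of the restriction of $w$ to a level set of $t$. By Lemma \ref{alg}, it is enough to bound $Q$ from above.

Take a cut-off function $\zeta$ with $N\zeta=0$ on $\partial M$. Let $\zeta^2e^{Bt}Q(\xi)$ attain its maximum over unit vectors $\xi\perp N$ at $(x_0,\xi)$, where $B$ is to be fixed. We may assume that $Q(\xi)$ is large. Choose normal coordinates $x^1,\ldots,x^{n-1}$ at $x_0$ on the level set through $x_0$, with $\partial_1=\xi$. Extend them to be constant along the integral curves of $N$, and put $x^n=t$. Then $g_{in}\equiv\delta_{in}$, and
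\[
g_{ij}(x_0)=\delta_{ij},\qquad\partial_1g_{ij}(x_0)=0 .
\]
In this proof, subscripts on $w$ are partial derivatives. Let $V=Q(\partial_1)=w_{11}-\sum_{a<n}\Gamma^a_{11}w_a$. The Christoffel symbols $\Gamma^a_{11}$ vanish at $x_0$, and
\[
\Phi=\log V-\log g_{11}+2\log\zeta+Bt
\]
has a local maximum there.

If $x_0\in\partial M$, differentiating $w_n=\eta(x,w)$ twice gives $|\partial_nV|\le CV$ at $x_0$. Thus $\partial_n\Phi\ge B-C$, which is impossible once $B>C$.

So $x_0$ is an interior point. The equation reads $F(\sigma A\sigma)=\psi$, where $\sigma=(g_{ij})^{-1/2}$ and $A_{ij}=w_{ij}-\Gamma_{ij}^lw_l-E_{ij}$. Differentiating once, we get $Lw_l=O(\cF+|FA|)$ at $x_0$. Since $\partial_1\sigma(x_0)=0$,
\[
\partial_{11}(\sigma A\sigma)=\partial_{11}A+(\partial_{11}\sigma)A+A(\partial_{11}\sigma)\quad\text{at }x_0 .
\]
Differentiating twice in $x^1$ and using the concavity of $F$ and \eqref{conv}, we obtain
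\[
Lw_{11}\ge C^{-1}\cF|Dw_1|^2-C\cF(1+|Dw_1|)-C|FA| .
\]
Also $L(\Gamma^a_{11}w_a)=O(\cF+|FA|)$. At $x_0$ we have $|Dw_1|\ge V$, and $|FA|\le CV\cF$ by Lemma \ref{alg}. Hence $LV\ge C^{-1}V^2\cF$. As $D\Phi=0$ gives $|DV|/V\le C/\zeta$,
\[
0\ge L\Phi\ge C^{-1}V\cF-C\zeta^{-2}\cF .
\]
Therefore $\zeta^2V\le C$. In the flat case $\sigma\equiv I$ and $\Gamma^l_{ij}\equiv0$, so the terms $|FA|$ do not occur. \eproof

\section{$C^{1,\alpha}$ estimates}\label{Hol}

By \eqref{one}, only one eigenvalue can be large. We estimate it by a Pogorelov-type argument in which the cut-off function is the defect in the boundary condition. Extend $\eta$ to be constant along the integral curves of $N$, and set
\[
S=\tr A>0,\qquad q=Nw-\eta(x,w)+C_1t .
\]
By Lemma \ref{tan}, $Nq=S+C_1+O(1)$. We fix $C_1$ so that $Nq\ge1$. Then $q=0$ on $\partial M$ and $q\ge t$. We will show that $q^\gamma S$ is bounded for some $\gamma$. This says that $q^{\gamma+1}$ is Lipschitz.

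The sharp value of $\gamma$ comes from the following two inequalities. The first is well known; compare \cite{GLL}.

\begin{lemma}\label{sk}
Let $f=\sigma_k^{1/k}$, $k\ge2$, and $\lambda=\lambda(A)\in\Gamma_k$. For every symmetric matrix $X$,
\begin{align}
-F^{ij,rs}X_{ij}X_{rs}&\ge\frac{F}{k-1}\Big(\frac{F^{ij}X_{ij}}F-\frac{\tr X}{\tr A}\Big)^2,\label{gll}\\
\lambda_1f_1&\le\frac Fk+C(n)\frac{\lambda_k^2}{\lambda_1}\cF .\label{f1}
\end{align}
\end{lemma}

\bproof The function $(\sigma_k/\sigma_1)^{1/(k-1)}=F^{k/(k-1)}(\tr A)^{-1/(k-1)}$ is concave. Differentiate it twice along $A+sX$. With $u=F'/F$ and $v=\tr X/\tr A$, we get
\[
\frac k{k-1}\Big(\frac{F''}F-u^2\Big)+\frac{v^2}{k-1}+\frac{(ku-v)^2}{(k-1)^2}\le0,
\]
which is \eqref{gll}. Next, let $\lambda'=(\lambda_2,\ldots,\lambda_n)$. Then
\[
k\lambda_1f_1=F-F^{1-k}\sigma_k(\lambda'),\qquad k\cF=(n-k+1)F^{1-k}\sigma_{k-1}(\lambda).
\]
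In $\Gamma_k$ one has $|\lambda_i|\le n\lambda_k$ for $i\ge k$, and $\sigma_{k-1}(\lambda)\ge\lambda_1\cdots\lambda_{k-1}$. Hence
\[
\lambda_1|\sigma_k(\lambda')|\le C(n)\lambda_1\cdots\lambda_{k-1}\lambda_k^2\le C(n)\lambda_k^2\sigma_{k-1}(\lambda),
\]
and \eqref{f1} follows. \eproof

\begin{proposition}\label{Pog}
Near any point of $\cO\cap\partial M$ we have $q^\gamma S\le C$. Here $\gamma=2/\kappa$, with $\kappa$ given by \eqref{c5} for the bounds in \eqref{one}. For $f=\sigma_k^{1/k}$ one can take $\gamma=\max\{k-1,2\}$.
\end{proposition}

\bproof \underline{Step 1:} Differential inequalities. By \eqref{one}, $|\nabla^2w|\le C(1+S)$ and $|F\nabla^2w|\le C\cF$. Differentiating the equation once in the direction $N$ therefore gives
\begin{equation}\label{Lq}
Lq=O(\cF).
\end{equation}
Now consider points where $S$ is large, and put $\cQ=-\sum_lF^{ij,rs}\nabla_lA_{ij}\nabla_lA_{rs}\ge0$. We apply $\Delta$ to the equation, commute derivatives and use \eqref{conv} to get
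\[
L\Delta w\ge\cQ+C^{-1}\cF|\nabla^2w|^2-CS\cF .
\]
In $L(\tr E)$, the third derivatives occur only through $F^{ij}\nabla_{ij}\nabla_lw$, which is $O(S\cF)$ by the once differentiated equation. The terms quadratic in $\nabla^2w$ are bounded by $C|F\nabla^2w||\nabla^2w|$. Thus $L(\tr E)=O(S\cF)$, and
\begin{equation}\label{LS}
LS\ge\cQ+C^{-1}S^2\cF .
\end{equation}

\underline{Step 2:} The maximum principle. Let $\zeta$ be a cut-off function and $\rho=\zeta q$. The maximum of $\rho^\gamma S$ is attained at an interior point, since $q=0$ on $\partial M$. We may assume that $S$ is large there. Use an orthonormal frame diagonalizing $A$ at that point. From \eqref{one} and $\nabla q=A(N,\cdot)+O(1)$ we have
\[
\lambda_1=S+O(1),\qquad F^{11}\le C\cF/S,\qquad|q_1|\le CS,\qquad|q_i|\le C\ \text{ for }i\ge2 .
\]
Both $1/q$ and $1/\zeta$ are at most $C/\rho$. The first derivative test gives $S_i/S=O(1/\rho)$ for $i\ge2$, and
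\[
y:=-\frac{S_1}{\gamma S}=\frac{q_1}q+O(1/\rho),\qquad|y|\le CS/\rho .
\]
In particular $F^{11}q_1^2/q^2=F^{11}y^2+O(\cF/\rho^2)$. The second derivative test reads
\[
0\ge\frac{LS}S-F^{ii}\frac{S_i^2}{S^2}+\gamma\Big(\frac{Lq}q-F^{ii}\frac{q_i^2}{q^2}\Big)+\gamma L\log\zeta .
\]
With \eqref{Lq} and \eqref{LS}, this yields
\begin{equation}\label{star}
C^{-1}S\cF+\frac\cQ S\le\gamma(\gamma+1)F^{11}y^2+C\rho^{-2}\cF .
\end{equation}

\underline{Step 3:} Conclusion. By \eqref{c5}, $F^{11}y^2\le CS^{1-\kappa}\rho^{-2}\cF$. So \eqref{star} gives $S^\kappa\rho^2\le C$, which is the first assertion.

Now let $f=\sigma_k^{1/k}$. Inequality \eqref{gll} with $X=\nabla_1A$, and inequality \eqref{f1}, give
\[
\frac\cQ S\ge\frac{\gamma^2}{k-1}\,\frac{\psi y^2}S-\frac C\rho,\qquad
F^{11}y^2\le\frac1k\,\frac{\psi y^2}S+C\frac{\cF}{\rho^2}.
\]
For $\gamma\ge k-1$ we have $\frac{\gamma(\gamma+1)}k\le\frac{\gamma^2}{k-1}$. Hence \eqref{star} reduces to $S\rho^2\le C$. As $\gamma\ge2$, this bounds $\rho^\gamma S$. \eproof

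\noindent{\bf Proof of Theorem \ref{T1}.} Away from $\partial M$ the second derivatives of $w$ are bounded \cite[Theorem 1.1]{JT1}. Near $\partial M$, Proposition \ref{Pog} gives
\[
|\nabla q^{\gamma+1}|\le Cq^\gamma(1+S)\le C .
\]
So $q$, and with it $Nw$, is bounded in $C^\alpha$ for $\alpha=\frac1{\gamma+1}$.

In Fermi coordinates $(x',t)$, Lemma \ref{tan} shows that $D_{x'}w$ is Lipschitz in $x'$. In particular, for $a<n$,
\[
\partial_aw(x',t)=\ell^{-1}\big[w(x'+\ell e_a,t)-w(x',t)\big]+O(\ell).
\]
When $t$ is replaced by $t+\ell$, the quotient on the right changes by
\[
\ell^{-1}\int_t^{t+\ell}\big[\partial_tw(x'+\ell e_a,s)-\partial_tw(x',s)\big]\,ds=O(\ell^\alpha).
\]
Thus $D_{x'}w$ is bounded in $C^\alpha$ as well. \eproof

\section{Estimates on a flat boundary}\label{Flat}

If $M$ is locally conformally flat and $\partial M$ is umbilic, each boundary point has a conformal chart onto the half ball $B_1^+=\{|x|<1,\ t:=x_n>0\}$ together with its flat boundary. We write $\tilde g=w^{-2}|dx|^2$ in such a chart and put $p=\partial_tw$. Then \eqref{Main} becomes
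\begin{equation}\label{flat}
F(A)=\frac1w\ \text{ in }B_1^+,\qquad A=D^2w-\frac{|Dw|^2}{2w}I,
\end{equation}
with $p=c$ on $\{t=0\}$, where $c$ is one of the $c_j$. The linearized operator is $Lv=F^{ij}v_{ij}-\cF w^{-1}Dw\cdot Dv$, and
\begin{equation}\label{Lt}
Lt=-\frac pw\,\cF,\qquad Lp=O(\cF).
\end{equation}
So $t$ is a strict subsolution where $p<0$. This is the source of the gains in this section.

Throughout the section, $(f,\Gamma)$ satisfies \eqref{c1}--\eqref{c4} and \eqref{c5}, and $w\in C^4(B_1^+)$ is a solution of \eqref{flat} with
\begin{equation}\label{H}
|\log w|+|Dw|+|D_{x'}^2w|\le C_0 .
\end{equation}
No boundary condition is assumed unless we say so.

\subsection{The largest eigenvalue}

Let $R>0$ be the largest eigenvalue of $D^2w$. The others are bounded, by Lemma \ref{alg}. Subscripts now refer to an orthonormal basis of eigenvectors $e_1,\ldots,e_n$ at the point considered, with $w_{11}=R$. The index $a$ runs from $2$ to $n$.

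Let $e_1'$ be the component of $e_1$ parallel to $\{t=0\}$. Evaluating $D^2w$ on $e_1'/|e_1'|$, we find $R|e_1'|^2\le C$. Since $Dp=D^2w\,Dt$, it follows that
\begin{equation}\label{tilt}
\sum_at_a^2\le\frac CR,\qquad p_i=w_{ii}t_i,\qquad\partial_tp=R+O(1),\qquad|D_{x'}p|\le C\sqrt{1+R}.
\end{equation}
For large $R$, condition \eqref{c5} gives
\begin{equation}\label{small}
F^{11}\le CR^{-1-\kappa}\cF,\qquad F^{ii}p_i^2\le CR^{1-\kappa}\cF .
\end{equation}

The off-diagonal third order terms are used below in the familiar way (see e.g.\ \cite{CW}). What matters here is that the coefficient of $F^{aa}(\log R)_a^2$ tends to exactly $1$.

\begin{lemma}\label{Jac}
Where $R$ is large,
\[
L\log R\ge C^{-1}R\cF+\Big(1-\frac CR\Big)\sum_aF^{aa}(\log R)_a^2-(1-\vartheta)F^{11}(\log R)_1^2
\]
with $\vartheta=0$. If $f=\sigma_2^{1/2}$, this holds with some $\vartheta\in(0,1]$ depending only on $n$ and $C_0$.
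\end{lemma}

\bproof The eigenvalue $R$ is simple, so $R_i=w_{11i}$ and
\[
LR=Lw_{11}+2\sum_{i,a}\frac{F^{ii}w_{1ai}^2}{R-w_{aa}} .
\]
Let $\xi_i=\partial_1A_{ii}=w_{1ii}+O(R)$. We differentiate \eqref{flat} twice along $e_1$ and use the standard formula for the second derivatives of a function of eigenvalues. Dropping non-negative terms, we get
\[
Lw_{11}\ge\frac{R^2}w\cF-CR\cF-\sum_{i,j}f_{ij}\xi_i\xi_j+2\sum_a\frac{F^{aa}-F^{11}}{R-w_{aa}}\,w_{11a}^2 .
\]
Keeping the terms with $i=1$ and $i=a$ in the first formula, we arrive at
\[
LR\ge C^{-1}R^2\cF+2\sum_a\frac{F^{aa}R_a^2}{R-w_{aa}}+\cQ_0,\qquad
\cQ_0=-\sum_{i,j}f_{ij}\xi_i\xi_j+2\sum_a\frac{F^{aa}w_{1aa}^2}{R-w_{aa}}\ge0 .
\]
Since $L\log R=LR/R-F^{ii}(\log R)_i^2$, this proves the case $\vartheta=0$.

Let $f=\sigma_2^{1/2}$ and $\lambda'=(\lambda_2,\ldots,\lambda_n)$. We have $\lambda_1\sigma_1(\lambda')=w^{-2}-\sigma_2(\lambda')$ and $2\sigma_2(\lambda')\le\sigma_1(\lambda')^2$. So $\sigma_1(\lambda')$ is comparable to $1/R$, and
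\begin{equation}\label{s2}
F^{11}\asymp R^{-1},\qquad F^{aa}\asymp\cF\asymp R .
\end{equation}
By \eqref{gll},
\[
\cQ_0\ge C^{-1}\Big(R^{-2}(\Delta w_1)^2+\sum_aw_{1aa}^2\Big)-C\ge C^{-1}(\log R)_1^2-C .
\]
Thus $\cQ_0/R\ge\vartheta F^{11}(\log R)_1^2-C$ for some $\vartheta>0$. \eproof

\subsection{The proof of Theorem \ref{T2}}

By \cite[Theorem 1]{LN} and \cite[Theorem 1.19]{Li}, $\log w$ is bounded in $C^1(M)$. For $k\ge3$ the result is then contained in Theorem \ref{T1}. Let $k=2$. Near components with $c_j\ge0$ the second derivatives are bounded \cite{JLL}. So we work in a chart in which $p=c<0$ on $\{t=0\}$. There \eqref{H} holds by Lemma \ref{tan}.

Let $q=p-c+C_1t$ as in Section \ref{Hol}. It suffices to prove that $Rq\le C$ near the origin, for then the proof of Theorem \ref{T1} applies with $\gamma=1$. By Theorem \ref{T1}, $q\le Ct^{1/3}$. Hence for small $r$ we have $p\le c/2$ in $B_r^+$, and so $Lt\ge\beta\cF$ for some $\beta>0$ independent of $r$.

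For a constant $\Lambda$ to be chosen, let
\[
Y=q+\frac{\Lambda t}q,\qquad s=\frac{\Lambda t}{q^2},\qquad\nu=\frac\Lambda{qY}=\frac{\Lambda}{q^2(1+s)} .
\]
Let $\zeta\le1$ be a cut-off function supported in $B_r$, and let $H_0$ be the maximum of $\zeta^2RY$. We have $Y\le C+\Lambda$. On $\{t=0\}$, $Y=\Lambda/\partial_tq$, so that $RY\le C\Lambda$. If $H_0$ is large, it is therefore attained at an interior point. We write $o(1)$ for quantities which tend to $0$ as $H_0\to\infty$, with $\Lambda$ and $r$ fixed. At the maximum point,
\[
\frac1{R\zeta^2}=o(1),\qquad\frac\nu R=\frac{o(1)}q .
\]
A direct calculation gives
\begin{align*}
y_i:=\frac{Y_i}Y&=\frac{1-s}{1+s}\,\frac{q_i}q+\nu t_i,\\
\frac{LY}Y&=\frac{1-s}{1+s}\,\frac{Lq}q+\nu Lt-\frac{2\nu}qF^{ii}t_iq_i+\frac{2s}{1+s}\,\frac{F^{ii}q_i^2}{q^2}.
\end{align*}
Here $q_i=(w_{ii}+C_1)t_i$. By \eqref{tilt} and \eqref{s2}, the quantity $\Theta=F^{11}q_1^2/\cF$ lies in $[C^{-1},C]$. Also $|F^{ii}t_iq_i|\le C\cF/R$ and $|y_a|\le CR^{-1/2}(q^{-1}+\nu)$. It follows that
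\begin{align*}
\frac{LY}Y&\ge\beta\nu\cF+\frac\cF{q^2}\Big(\frac{2s}{1+s}\Theta-Cq-o(1)\Big),\\
F^{11}y_1^2&=\frac\cF{q^2}\Big(\Big(\frac{1-s}{1+s}\Big)^2\Theta+o(1)\Big),\qquad
\frac{y_a^2}R+\frac{|y_a|}\zeta=o(1)(q^{-2}+\nu).
\end{align*}
On the other hand, $(\log R)_i=-y_i+O(1/\zeta)$. The second derivative test and Lemma \ref{Jac} give
\[
0\ge\Big(\frac RC-\frac C{\zeta^2}\Big)\cF+\frac{LY}Y-\Big(2-\frac\vartheta2\Big)F^{11}y_1^2-C\cF\sum_a\Big(\frac{y_a^2}R+\frac{|y_a|}\zeta\Big).
\]
Combining these estimates, we obtain for large $H_0$
\[
0\ge\frac{\beta\Lambda}{2(1+s)}+\Theta\Big[\frac{2s}{1+s}-\Big(2-\frac\vartheta2\Big)\Big(\frac{1-s}{1+s}\Big)^2\Big]-Cq-o(1).
\]
If $s\ge1$, the square bracket is at least $\vartheta/4$. If $s\le1$, the first two terms add up to at least $\beta\Lambda/4-2\Theta$. Choosing $\Lambda$ large and then $r$ small, we reach a contradiction for large $H_0$. Hence $\zeta^2Rq\le H_0\le C$. \eproof

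\subsection{Continuity of the normal derivative}

\begin{proposition}\label{C1}
Let $w\in C^4(B_1^+)$ satisfy \eqref{flat} and \eqref{H}. For every $\delta>0$, the function $\min\{p,-3\delta\}$ extends continuously to $\{t=0\}$ near the origin.
\end{proposition}

The proof has two independent parts. The first shows that $p$ is almost constant on horizontal discs of radius $\sqrt t$ at height $t$. The second shows that a negative value of $p$ is almost attained again on such a disc above it. Constants may now depend on $\delta$.

\begin{lemma}\label{log}
At points of $B_{1/16}^+$ where $p\le-2\delta$, we have $R\,t\log\frac1t\le C$.
\end{lemma}

\bproof Replacing $w$ by $w(x',t+\epsilon)$ and letting $\epsilon\to0$ at the end, we may assume that $w$ is $C^4$ up to $\{t=0\}$. Let $\chi(t)=t\log\frac1t$. For $t\le\frac18$,
\[
\frac1{2t}\le\frac{\chi'}\chi\le\frac1t,\qquad\chi''=-\frac1t .
\]
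Take a cut-off function $\zeta_0$ supported in $B_{1/8}$ and equal to $1$ on $B_{1/16}$. Put $\zeta=\zeta_0\,(-p-\delta)_+$. Suppose that the maximum $H_0$ of $\zeta^{2/\kappa}R\chi$ is large. It is attained at an interior point. Since $\zeta$, $\chi$ and $\chi^{1+\kappa}/t$ are bounded, each of the quantities
\begin{equation}\label{large}
R^\kappa\zeta^2,\qquad R\zeta^2,\qquad R\chi,\qquad R^{1+\kappa}t
\end{equation}
tends to infinity with $H_0$ at that point.

Let $\varphi=\frac2\kappa\log\zeta$. By \eqref{Lt}, \eqref{tilt} and \eqref{small},
\[
|\varphi_1|\le\frac{CR}\zeta,\qquad|\varphi_a|\le\frac C\zeta,\qquad L\varphi\ge-C\frac{R^{1-\kappa}}{\zeta^2}\cF .
\]
Since $p<-\delta$ and $F^{ii}t_i^2\le C\cF/R$, we also have
\[
L\log\chi\ge\frac\cF{Ct}-\frac{C\cF}{Rt\chi}-\Big(\frac{\chi'}\chi\Big)^2F^{ii}t_i^2 .
\]
At the maximum point, $(\log R)_i=-\varphi_i-\frac{\chi'}\chi t_i$. In the directions $e_a$ the leading terms cancel:
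\[
\Big(1-\frac CR\Big)(\log R)_a^2-\Big(\frac{\chi'}\chi\Big)^2t_a^2\ge-\frac{Ct_a^2}{Rt^2}-\frac{C|t_a|}{\zeta t}\ge-\frac C{R^2t^2}-\frac C{\sqrt R\,\zeta t}.
\]
In the direction $e_1$, \eqref{small} gives
\[
F^{11}\Big[(\log R)_1^2+\Big(\frac{\chi'}\chi\Big)^2t_1^2\Big]\le C\cF\Big(\frac{R^{1-\kappa}}{\zeta^2}+\frac1{R^{1+\kappa}t^2}\Big).
\]
By Lemma \ref{Jac}, the second derivative test now yields
\[
0\ge R\Big(\frac1C-\frac C{R^\kappa\zeta^2}\Big)+\frac1t\Big(\frac1C-\frac C{\sqrt R\,\zeta}-\frac C{R\chi}-\frac C{R^{1+\kappa}t}\Big).
\]
In view of \eqref{large}, this bounds $H_0$. \eproof

The next lemma is modelled on the non-degeneracy lemma for the obstacle problem \cite{Caf}.

\begin{lemma}\label{nondeg}
Let $\alpha=\kappa/3$. There are $\theta,T_0>0$ with the following property. If $\bar x=(\bar x',\bar t)\in B^+_{1/32}$, $p(\bar x)\le-3\delta$ and $0<T\le T_0$, then
\[
\min\big\{p(x',\bar t+T):\theta|x'-\bar x'|^2\le T\big\}\le p(\bar x)+T^\alpha .
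\]
\end{lemma}

\bproof Let $Z=t-\bar t-\theta|x'-\bar x'|^2$. By \eqref{Lt}, we can fix $\theta$ so small that $LZ\ge C^{-1}\cF$ wherever $p\le-2\delta$. Let $y$ be a minimum point of $P=p-Z^\alpha$ on the compact set $\{Z\ge0,\ t\le\bar t+T\}$. Then
\[
p(y)\le p(\bar x)+T^\alpha\le-2\delta
\]
if $T_0$ is small. It remains to show that $t(y)=\bar t+T$.

Suppose not. Since $\partial_tP=-\infty$ on $\{Z=0\}$, $y$ is an interior minimum. So $Dp=\Lambda DZ$ at $y$, where $\Lambda=\alpha Z^{\alpha-1}$ is large. By \eqref{tilt}, $R=\Lambda+O(1)$. Using \eqref{Lt} and \eqref{small}, we find
\[
0\le LP=Lp-\Lambda LZ+\frac{1-\alpha}{\Lambda Z}F^{ii}p_i^2\le\cF\Big(C-\frac\Lambda C+C\Lambda\,Z^{(1-\alpha)(1+\kappa)-1}\Big).
\]
The exponent of $Z$ is positive and $Z\le T_0$. For small $T_0$ this is a contradiction. \eproof

\noindent{\bf Proof of Proposition \ref{C1}.} Let $\bar x\in B_{1/32}^+$ and let $T$ be small. On the disc of Lemma \ref{nondeg}, Lemma \ref{log} and \eqref{tilt} give
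\[
|D_{x'}\min\{p,-2\delta\}|\le C\big(T\log\tfrac1T\big)^{-1/2}.
\]
So $\min\{p,-2\delta\}$ oscillates by at most $C(\log\frac1T)^{-1/2}$ on this disc. Put $\tilde p=\min\{p,-3\delta\}$. By Lemma \ref{nondeg},
\[
\tilde p(\bar x',\bar t+T)\le\tilde p(\bar x)+C\big(\log\tfrac1T\big)^{-1/2}
\]
when $p(\bar x)\le-3\delta$. The same inequality is trivial when $p(\bar x)>-3\delta$. Conversely, $\partial_tp\ge-C$ gives $\tilde p(\bar x',\bar t+T)\ge\tilde p(\bar x)-CT$. Hence $\tilde p(\cdot,t)$ converges uniformly as $t\to0$. \eproof

\section{Existence for arbitrary mean curvature}\label{Exist}

\noindent{\bf Proof of Theorem \ref{T3}.} If $M$ is conformally equivalent to $\SS^n_+$, a geodesic ball in a round sphere of suitable radius gives a smooth solution. We exclude this case. For $0\le\tau\le1$ and $e=(1,\ldots,1)$, let
\[
f_\tau(\lambda)=f\big(\tau\lambda+(1-\tau)\sigma_1(\lambda)e\big),\qquad\Gamma^\tau=\{\lambda:\tau\lambda+(1-\tau)\sigma_1(\lambda)e\in\Gamma\}\supset\Gamma .
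\]
These pairs satisfy \eqref{c1}--\eqref{c3}. The corresponding coefficients satisfy $\cF\ge f(e)$ and $(F^{ij})\ge\frac{1-\tau}n\cF I$. We solve the problem for $\tau<1$ and let $\tau\to1$, as was done for the Dirichlet problem in \cite{LN3}.

Fix $\beta\ge\max|c_j|$. By \cite[Theorem 1]{LN} and \cite[Theorem 1.19]{Li}, all smooth solutions of \eqref{Main} for $(f_\tau,\Gamma^\tau)$ with boundary constants in $[-\beta,\beta]$ satisfy
\begin{equation}\label{apr}
\|\log w\|_{C^1(M)}\le C .
\end{equation}
These estimates do not involve the signs of the boundary constants. They are uniform in $\tau\in[0,1]$, and they are used in this form, for the same family, in \cite[Section 4]{LN}.

\medskip
\underline{Step 1:} Estimates independent of $\tau$. We work in a chart as in Section \ref{Flat}, with $p=c$ on $\{t=0\}$. The last part of Lemma \ref{tan} gives $D^2_{x'}w\le C$. Since $\Delta w>0$, we have $\partial_tp\ge-C$. We claim that, for each $\delta>0$,
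\begin{equation}\label{bar}
c-Ct\le p\le c_++\delta+C_\delta t,\qquad c_+=\max\{c,0\}.
\end{equation}
Only the upper bound needs proof. On a half ball centered at a boundary point $\bar x$, consider
\[
P=p-c_+-\delta-K_1|x-\bar x|^2-K_2t .
\]
For large $K_1$, $P\le0$ on the boundary of the half ball. At a positive interior maximum we have $p>c_++\delta$, so \eqref{Lt} gives
\[
LP\ge\big(C^{-1}(c_++\delta)K_2-C-CK_1\big)\cF .
\]
This is positive for large $K_2$. Hence $P\le0$, and \eqref{bar} follows on the normal line through $\bar x$.

The interior computation in Lemma \ref{tan}, with $\xi$ an arbitrary direction, bounds $D^2w$ on compact subsets of $M^\circ$. It also reduces a local bound for $D^2w$ to a bound on the boundary. There $D_{x'}p=0$ and $\Delta w>0$, so an upper bound for $\partial_tp$ is all that is needed. If $c>0$, this bound follows from the barrier above with $\delta=0$. If $c=0$, the even reflection of $w$ is a $C^2$ solution and the interior estimate applies. Thus $D^2w$ is bounded near every $\Sigma_j$ with $c_j\ge0$, as in \cite{JLL}.

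\medskip
\underline{Step 2:} Solvability for $\tau<1$. Fix $\tau_0\in(0,1)$ and let $\tau\le\tau_0$. By uniform ellipticity, there is $K_3=K_3(\tau_0)$ such that $L(t-K_3t^2)\le-\cF$ for $t\le1/(2K_3)$. We repeat the barrier argument on a half ball of radius $1/(2K_3)$, with
\[
P=p-c-K_1|x-\bar x|^2-K_2(t-K_3t^2).
\]
This gives $\partial_tp\le C(\tau_0)$ on the boundary, for any $c\in[-\beta,\beta]$. So $w$ is bounded in $C^2(M)$. By the Evans--Krylov theorem, its boundary version \cite{LT} and Schauder theory, $w$ is bounded in every $C^l(M)$.

Consider the problems for $(f_\tau,\Gamma^\tau)$ with boundary constants $(\tau/\tau_0)c_j$, $0\le\tau\le\tau_0$. By these bounds, their degree, as defined in \cite[Appendix B]{LN}, does not depend on $\tau$. At $\tau=0$ we have the Yamabe problem with minimal boundary, whose degree is $-1$ (\cite{HL}; see \cite[Section 4]{LN}). Hence there is a smooth solution $w_{\tau_0}$ with boundary constants $c_j$.

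\medskip
\underline{Step 3:} Regularity of the limit. By \eqref{apr} and Step 1, a sequence $w_\tau$ with $\tau\to1$ converges uniformly on $M$ to a Lipschitz function $w>0$. The convergence is smooth on compact subsets of $M^\circ$, and up to each $\Sigma_j$ with $c_j\ge0$. This gives (i) and the first part of (iii).

In a chart, $w$ satisfies \eqref{bar} and $D^2_{x'}w\le C$. Since $\Gamma$ satisfies \eqref{c4}, Lemma \ref{alg} shows that \eqref{H} holds. In particular $w|_{\partial M}\in C^{1,1}$. The difference quotient argument in the proof of Theorem \ref{T1}, with step $\sqrt\ell$ in $x'$, shows that $D_{x'}w\in C^{1/2}$ up to the boundary.

Let $c<0$. By \eqref{bar},
\[
|p-\min\{p,-3\delta\}|\le4\delta+C_\delta t .
\]
By Proposition \ref{C1}, $\min\{p,-3\delta\}$ is continuous up to the boundary. As $\delta$ is arbitrary, so is $p$. Thus $w\in C^1(M)$, and \eqref{bar} gives $c\le p\le0$ on the boundary.

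\medskip
\underline{Step 4:} The boundary condition. Suppose that a smooth $\phi$ touches $w$ from below at a boundary point $x_0$, where $\partial_t\phi>c$, $\lambda(A[\phi])\in\Gamma$ and $F(A[\phi])>1/\phi$. Subtracting $|x-x_0|^4$, we may assume that the contact is strict. Then $w_\tau-\phi$ has local minima at points $x_\tau\to x_0$. These are interior points, because $\partial_t(w_\tau-\phi)<0$ on the boundary near $x_0$. So $A[w_\tau](x_\tau)\ge A[\phi](x_0)-o(1)I$. Letting $\tau\to1$ in the equation, we get $1/w(x_0)\ge F(A[\phi])(x_0)$, a contradiction. This proves (ii).

Finally, let $f=\sigma_k^{1/k}$ and $B=D^2_{x'}w-\frac{|Dw|^2}{2w}I_{n-1}$. For $t>0$ we have $\lambda(B)\in\Gamma_{k-1}$. By weak-$*$ convergence and convexity, $\lambda(B)\in\bar\Gamma_{k-1}$ a.e.\ on $\{t=0\}$. Let $x_0$ be a point where $w(\cdot,0)$ is twice differentiable, with second order Taylor polynomial $\Pi$. Suppose that $p(x_0)>c$ and $\lambda(B(x_0))\in\Gamma_{k-1}$. As $w\in C^1$, the function
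\[
\phi=\Pi(x')-\epsilon|x'-x_0'|^2+(p(x_0)-\epsilon)t+Kt^2
\]
touches $w$ from below at $x_0$, for all $\epsilon,K>0$. For small $\epsilon$ and large $K$ it violates (ii). This proves (iv). \eproof

\begin{remark}
The solution is of class $C^{1,\alpha}$, with $\alpha$ as in Theorem \ref{T1}, near the relative interior of $\{h_{\tilde g}=c_j\}$ in $\Sigma_j$. Indeed, $q$ is continuous and vanishes on that set. So the proof of Proposition \ref{Pog} applies with $(q-\epsilon)_+$ in place of $q$, and one lets $\epsilon\to0$.
\end{remark}

\section{Counterexamples to higher regularity}\label{Ex}

We use radial solutions, as in \cite{LN,LN2}. Let $g=dt^2+g_{\SS^{n-1}}$ on $[0,T)\times\SS^{n-1}$. This manifold is locally conformally flat with umbilic boundary, so the examples also give local solutions of \eqref{flat}.

\begin{proposition}
Let $c<0$. For each $f$ below there are $T>0$ and smooth solutions $w_\epsilon(t)$ of $f(\lambda(A_{w^{-2}g}))=1$ on $[0,T)\times\SS^{n-1}$, with mean curvature $c$ on $\{t=0\}$ and with $\log w_\epsilon$ bounded in $C^1$, which are unbounded in $C^{1,\alpha}$ near $\{t=0\}$:
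\begin{enumerate}[(a)]
\item for every $\alpha>\frac1k$, if $f=\sigma_k^{1/k}$ on $\Gamma_k$, $2\le k\le n$;
\item for every $\alpha>0$, if $f=\frac{\sigma_2}{\sigma_1}\big(1+\log\frac{\sigma_1^2}{\sigma_2}\big)$ on $\Gamma_2$.
\end{enumerate}
The function in (b) satisfies \eqref{c1}--\eqref{c4}.
\end{proposition}

\bproof The function $(x,y)\mapsto y(1+\log(x/y))$ is concave, and increasing in each variable for $0<y<x$. The function in (b) is its composition with $(\sigma_1,\sigma_2/\sigma_1)$. This gives the last assertion.

For $w=w(t)$, the eigenvalues of $A_{w^{-2}g}$ are
\[
\mu=\tfrac12(w^2-w'^2)\ \text{ with multiplicity }n-1,\qquad\text{and}\qquad w(w''-w)+\mu .
\]
The mean curvature of $\{t=0\}$ is $w'(0)$. For small $s>0$, define $\mathcal R(s)$ by $f(\mathcal R(s),s,\ldots,s)=1$. In case (a), $\mathcal R(s)\asymp s^{1-k}$. In case (b), $\mathcal R(s)\ge e^{1/(Cs)}$. The equation becomes
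\[
w''=w+\frac{\mathcal R(\mu)-\mu}w,\qquad\text{so that}\qquad\mu'=-\frac{w'}w\big(\mathcal R(\mu)-\mu\big).
\]
Let $w_\epsilon$ be the solution with $w'(0)=c$ and $w(0)=\sqrt{c^2+2\epsilon}$, so that $\mu(0)=\epsilon$. Fix a small $\mu_0>0$ and let $\epsilon<\mu_0/2$. As long as $\mu\le\mu_0$ and both $w$ and $-w'$ lie in $[|c|/2,2|c|]$, we have $w''\asymp\mu'\asymp\mathcal R(\mu)$. Hence
\[
w'(t)-c\asymp\mu(t)-\epsilon,\qquad t\asymp\int_\epsilon^{\mu(t)}\frac{ds}{\mathcal R(s)} .
\]
If $\mu_0$ is small, the bounds on $w$ and $w'$ therefore persist until $\mu=\mu_0$. This takes a time at least $T>0$, independent of $\epsilon$.

At the time when $\mu=2\epsilon$, we have $w'(t)-w'(0)\asymp\epsilon$. That time is at most $C\epsilon^k$ in case (a), and at most $Ce^{-1/(C\epsilon)}$ in case (b). Letting $\epsilon\to0$ proves the proposition. \eproof

\appendix
\section{Semialgebraic functions}\label{App}

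\begin{lemma}
If $(f,\Gamma)$ satisfies \eqref{c1}--\eqref{c4} and $f$ is semialgebraic, then \eqref{c5} holds.
\end{lemma}

\bproof For $\lambda=(\lambda_1,\lambda')\in\RR^n$ and $s>0$, let $\tau(\lambda,s)$ be the number such that $\lambda+\tau e\in\Gamma$ and $f(\lambda+\tau e)=s$. The function $\tau$ is convex and non-increasing in $\lambda$. It is Lipschitz in $(\lambda,s)$, since $\sum f_i\ge f(e)$.

Let $|\lambda_i|\le K$ for $i\ge2$ and $K^{-1}\le s\le K$. By the proof of Lemma \ref{alg}, the last $n-1$ entries of $\lambda+\tau e$ have non-negative sum, so $\tau\ge-K$. Hence $\tau$ converges as $\lambda_1\to\infty$, uniformly in $(\lambda',s)$. If $f(\lambda)=s$, then $\partial\tau/\partial\lambda_1=-f_1/\sum f_i$, and convexity gives
\[
\frac{\lambda_1f_1}{2\sum_if_i}\le\tau\big(\tfrac12\lambda_1,\lambda',s\big)-\tau(\lambda_1,\lambda',s).
\]
So the supremum of $\lambda_1f_1/\sum f_i$ over such $\lambda$ with $\lambda_1\ge r$ tends to $0$ as $r\to\infty$. By the Tarski--Seidenberg theorem it is a semialgebraic function of $r$. It is therefore $O(r^{-\kappa})$ for some $\kappa\in(0,1]$. \eproof

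\begin{thebibliography}{99}
\bibitem{Caf} L. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. 4 (1998), 383--402.
\bibitem{CGY} S.-Y. A. Chang, M. Gursky and P. Yang, \emph{An equation of Monge--Amp\`ere type in conformal geometry, and four-manifolds of positive Ricci curvature}, Ann. of Math. 155 (2002), 709--787.
\bibitem{Chen} S.-Y. S. Chen, \emph{Boundary value problems for some fully nonlinear elliptic equations}, Calc. Var. Partial Differential Equations 30 (2007), 1--15.
\bibitem{CW} K.-S. Chou and X.-J. Wang, \emph{A variational theory of the Hessian equation}, Comm. Pure Appl. Math. 54 (2001), 1029--1064.
\bibitem{CIL} M. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.
\bibitem{DLN} W. Dong, Y.Y. Li and L. Nguyen, \emph{Boundary estimates for a fully nonlinear Yamabe problem on Riemannian manifolds}, arXiv:2511.01130.
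\bibitem{E} J. Escobar, \emph{The Yamabe problem on manifolds with boundary}, J. Differential Geom. 35 (1992), 21--84.
\bibitem{GLL} P. Guan, J. Li and Y.Y. Li, \emph{Hypersurfaces of prescribed curvature measure}, Duke Math. J. 161 (2012), 1927--1942.
\bibitem{HL} Z.-C. Han and Y.Y. Li, \emph{The Yamabe problem on manifolds with boundary: existence and compactness results}, Duke Math. J. 99 (1999), 489--542.
\bibitem{JT1} F. Jiang and N. Trudinger, \emph{Oblique boundary value problems for augmented Hessian equations I}, Bull. Math. Sci. 8 (2018); arXiv:1511.08935.
\bibitem{JT3} F. Jiang and N. Trudinger, \emph{Oblique boundary value problems for augmented Hessian equations III}, Comm. Partial Differential Equations 44 (2019); arXiv:1812.01235.
\bibitem{JLL} Q. Jin, A. Li and Y.Y. Li, \emph{Estimates and existence results for a fully nonlinear Yamabe problem on manifolds with boundary}, Calc. Var. Partial Differential Equations 28 (2007), 509--543.
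\bibitem{LL} A. Li and Y.Y. Li, \emph{A fully nonlinear version of the Yamabe problem on manifolds with boundary}, J. Eur. Math. Soc. 8 (2006), 295--316.
\bibitem{Li} Y.Y. Li, \emph{Local gradient estimates of solutions to some conformally invariant fully nonlinear equations}, Comm. Pure Appl. Math. 62 (2009), 1293--1326.
\bibitem{LN} Y.Y. Li and L. Nguyen, \emph{A fully nonlinear version of the Yamabe problem on locally conformally flat manifolds with umbilic boundary}, Adv. Math. 251 (2014), 87--110. Numbering follows the 2009 version, arXiv:0911.3366.
\bibitem{LN2} Y.Y. Li and L. Nguyen, \emph{Counterexamples to $C^2$ boundary estimates for a fully nonlinear Yamabe problem on manifolds with boundary}, Adv. Nonlinear Stud. 12 (2012), 783--797.
\bibitem{LN3} Y.Y. Li and L. Nguyen, \emph{Existence and uniqueness of Green's functions to nonlinear Yamabe problems}, Comm. Pure Appl. Math. 76 (2023); arXiv:2001.00993.
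\bibitem{LT} G. Lieberman and N. Trudinger, \emph{Nonlinear oblique boundary value problems for nonlinear elliptic equations}, Trans. Amer. Math. Soc. 295 (1986), 509--546.
\bibitem{MTW} X.-N. Ma, N. Trudinger and X.-J. Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. 177 (2005), 151--183.
\bibitem{V} J. Viaclovsky, \emph{Conformal geometry, contact geometry, and the calculus of variations}, Duke Math. J. 101 (2000), 283--316.
\end{thebibliography}
\end{document}
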